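# Genome-wide Gaussianity of GWAS summary statistics and valid inference for arbitrary polygenic risk scores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most polygenic risk scores (PRS) are nonlinear functions of genome-wide summary statistics, whereas the distribution theory available without sparsity concerns linear scores. In this paper, we determine the law of the entire vector of summary statistics. For discrete genotypes with decaying linkage disequilibrium and fixed polygenic effects, the $p$ statistics computed from $n$ individuals are jointly Gaussian in total variation, after a vanishing perturbation. For a rank-normalized phenotype this holds up to $p=n^{2-o(1)}$. The exponent 2 is sharp, and the approximation can fail for a skewed phenotype once $p\gg n$. Because the approximation is in total variation, it applies to all PRS methods at once. We deduce central limit theorems for the predicted values and accuracy of blockwise nonlinear scores. For an arbitrary black-box method, we obtain asymptotically exact confidence intervals for its accuracy and, when no single variant dominates the score, calibrated intervals for individual genetic values. These intervals need only the summary statistics and a reference panel of slightly more than $\sqrt p$ individuals.

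## 1 Introduction

A polygenic risk score predicts a complex trait by a weighted sum of genotypes. Its weights are usually learned from the summary statistics of a genome-wide association study (GWAS), together with a reference panel that describes linkage disequilibrium (LD). Leading methods include thresholding, $L_1$ regularization [20] and Bayesian shrinkage [14, 25]. All of these are nonlinear, and the number of variants $p$ typically exceeds the sample size $n$.

Uncertainty enters at two levels. The score of one person may be far from that person's genetic value [12], and the accuracy of the score in a population is itself random and unknown. Fu, Huang, Fan and Zhao [13] put these two problems forward. They obtained central limit theorems (CLTs) for the marginal and reference panel ridge estimators, which are linear in the summary statistics, and left other popular methods open.

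Related results also depend on the form of the estimator. First-order risks of regularized reference panel estimators are computed in [23], and inference under sparsity is developed in [18]. With individual-level data, CLTs are known for debiased convex estimators under Gaussian designs [2] and for ridge contrasts under non-Gaussian designs [17]. Lu [19] showed that, if the covariance is known only through spectral bounds, a linear functional cannot be estimated at rate $n^{-1/2}$ when $p/n\to\gamma>1$. The work closest to our inferential results is [22]. It shows that resampling the summary statistics, as proposed in [26, 27], reproduces the first-order accuracy of a class of linear estimators when $p\asymp n$.

Practitioners take a different route. They treat the vector of $z$-scores as exactly $N(\sqrt n\,\Sigma\beta,\Sigma)$, where $\Sigma$ is the LD matrix and $\beta$ the vector of effects [28]. The usual justification is a CLT for a fixed number of variants, which says nothing about a nonlinear function of all of them. High-dimensional CLTs for convex sets need $p$ far below $n$ [3], and those for rectangles control too few events [10]. The entropic CLT of [7] needs independent log-concave entries.

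We prove that a corrected form of this Gaussian model holds for **all events simultaneously**, with $p$ almost as large as $n^2$. For independent variants without genetic effects, this threshold is suggested by one-dimensional expansions [5, 16]. To our knowledge, there is no earlier result that allows both LD and a phenotype that depends on the genotypes. We use the theorem to answer two questions for any method based on summary statistics:

- *Which interval around a person's score contains that person's genetic value with the stated probability?*
- *How can the accuracy of a score be inferred when no validation cohort is available?*

There are three technical difficulties. First, the error per variant is of order $1/n$, so errors must be added in squares. We use a Hellinger chain rule along the genome. Second, conditioning on all preceding genotypes would introduce errors of order $n^{-1/2}$ through LD. We reveal only the distant genotypes and prove a Gaussian approximation on a moving window, with polynomial dependence on its length. Third, the phenotype couples all variants. A local shift of the environmental noise shows that this coupling acts as it would for Gaussian genotypes. Table 1 compares the results with earlier ones.

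**Table 1.** Results for PRS built from summary statistics without sparsity.

| | Estimators | Dimension | Conclusion |
|---|---|---|---|
| [22, 23] | Linear or $L_1$-regularized | $p\asymp n$ | First-order limits |
| [13] | Marginal, ridge | $p\asymp n$ for ridge | CLTs |
| Theorems 3 and 4 | Local, nonlinear | $p\le n^{2-\nu}$ | CLTs |
| Theorems 1, 5 and 6 | Arbitrary | $p\le n^{2-\nu}$ | Full law, confidence intervals |

### 1.1 Notation

We write $d_{TV}$ for total variation distance and $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$. Index sets are intersected with $\{1,\dots,p\}$, and $J^k$ is the set of indices within distance $k$ of $J$. The Euclidean or operator norm is $\|\cdot\|$. Constants $c,C>0$ depend only on the constant $K$ introduced below. The $1-\alpha/2$ standard normal quantile is $q_\alpha$.

### 1.2 Paper overview

Section 2 gives the model. Section 3 establishes the Gaussian approximation and its sharpness. Sections 4 and 5 treat local and arbitrary estimators, and Section 6 discusses limitations. Proofs are in the Appendix.

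## 2 Model setups

### 2.1 The model

Let $g\in\{0,1,2\}^p$ be the allele counts of a random individual, in genomic order. Let $x$ be $g$ with each coordinate standardized in the population, and let $\Sigma=Exx^\top$.

**Assumption 1.** For a constant $K\ge2$ and an LD range $\ell\ge1$:

(a) $P(g_j=k\mid g_i,\ i\ne j)\ge1/K$ for all $j$ and $k=0,1$;

(b) $\Sigma\succeq I/K$;

(c) for every interval $J$, set $S$, integer $k\ge0$ and function $F$ of $x_J$ with $|F|\le1$,
$$E\,\big|E(F\mid x_S)-E(F\mid x_{S\cap J^k})\big|\le Ke^{-k/\ell}.$$

Part (a) says that no variant is determined by the others, and it implies $|x_j|\le2K$. Part (c) says that distant variants add little when a region is imputed. It holds for independent LD blocks of at most $\ell$ variants, whatever the law within each block. All three parts hold for finite-state hidden Markov models whose transition and emission probabilities are bounded below, by the forgetting property of the conditioned chain [8, Chapter 4]. Stationarity is not required.

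**Assumption 2.** The phenotype is $y=x^\top\beta+\sigma\varepsilon$. Here $\beta$ is deterministic, $\varepsilon\sim N(0,1)$ is independent of $x$, $Ey^2=1$ and $\sigma\ge1/K$.

The heritability is $h^2=\beta^\top\Sigma\beta$. The training data $(X,\mathbf y)$ consist of $n$ independent copies of $(x,y)$. Set
$$\eta=\|\beta\|_\infty+n^{-1/2},\qquad L=2\lceil C_0\ell^2\log n\rceil,$$
where $C_0$ is a large constant depending on $K$. Our main bound is non-asymptotic. Limit statements use the following regime.

**Assumption 3.** As $n\to\infty$, $K$ is fixed, $\ell=n^{o(1)}$, $\|\beta\|_\infty\le n^{-\nu}$ and $p\le n^{2-\nu}$, for a fixed $\nu\in(0,1/2]$.

Thus individual effects are small, but they may be sparse or dense and follow no prior.

### 2.2 Estimators

A GWAS converts the phenotypes into a unit vector $u\in\mathbb R^n$ and reports the score statistics $X^\top u$. We allow $u$ to be any function of $\mathbf y$ and of independent randomness, so $y$ may also be an unobserved liability. Two choices are standard.

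- **Linear weights:** $u=\mathbf y/\|\mathbf y\|$.
- **Rank weights:** $u_i$ is proportional to the expected standard normal order statistic whose rank is that of $y_i$.

When $p>n$, the vector $X^\top u$ lies in a finite union of proper subspaces, so some smoothing or rounding is unavoidable. We study
$$Z=X^\top u+\delta G,\qquad n^{-K}\le\delta\le L^3n^{-1/2},$$
where $G\sim N(0,I_p)$ is independent of everything else.

A PRS method is any measurable map from the summary statistics, an independent reference panel and a random seed to a vector $\hat\beta\ne0$. Its accuracy is its correlation with the phenotype in the population,
$$A(\hat\beta)=\hat\beta^\top\Sigma\beta\big/(\hat\beta^\top\Sigma\hat\beta)^{1/2}.$$

### 2.3 Outline of the proof

We condition on $(\mathbf y,u)$ and whiten $Z$ by a triangular matrix. It then suffices to show that each coordinate is nearly standard normal given its predecessors. For coordinate $j$, we also reveal all genotypes up to position $j-3L$. The next $3L$ statistics are a sum of conditionally independent vectors, and we show that they are nearly Gaussian. Under this Gaussian law, the $j$th whitened coordinate is almost independent of the preceding statistics. For inference, we apply the result a second time, to a GWAS of a simulated phenotype in the reference panel.

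## 3 Summary statistics

We begin with linear weights, for which the limit is explicit.

**Corollary 1.** Under Assumptions 1–3, take linear weights and suppose $p(Ey^3)^2\le n^{1-\nu}$. Then
$$d_{TV}\Big(\mathrm{Law}(Z),\ N\big(\sqrt n\,\Sigma\beta,\ \Sigma-\tfrac12\Sigma\beta\beta^\top\Sigma\big)\Big)\to0.$$

The proof shows that $|Ey^3|\le L^C\eta$, so the extra condition is automatic when $p=O(n)$. The rank-one term is missing from the customary model and is not negligible: it changes the variance of $\beta^\top Z$ from $h^2$ to $h^2-h^4/2$.

Total variation cannot increase under a measurable map. Hence the joint law of $\hat\beta$, all predicted values and the accuracy of any method can be computed from this Gaussian. The same holds for Bayesian inference. For a prior supported on effects that satisfy the assumptions, the posterior from the corrected likelihood approaches the exact posterior given $Z$ in expected total variation.

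**Remark 1.** In Corollary 1, the perturbation may be replaced by rounding both $X^\top u$ and the Gaussian vector to a grid of mesh $n^{-k}$, for any fixed $k\ge0$. Indeed, enlarge $K$ beyond $k+3$ and take $\delta=n^{-K}$. With probability tending to one, no coordinate of the Gaussian vector is within $\delta\log n$ of a rounding boundary. The same then holds for $Z$, so $Z$ and $X^\top u$ round to the same point with probability tending to one.

Our main theorem covers general weights. Let
$$\mu=E(Z\mid\mathbf y,u),\qquad\Omega=\Sigma-\Sigma\beta\beta^\top\Sigma.$$

**Theorem 1.** Under Assumptions 1 and 2, let $s_1,s_2\ge0$ and let $\mathcal E$ be an event determined by $(\mathbf y,u)$ on which
$$\|u\|_\infty\le \frac L{\sqrt n},\qquad\Big|\sum_iu_i^3\Big|\le s_1,\qquad\Big|\sum_iu_i^2y_i\Big|\le s_2,\tag{3.1}$$
$$\delta^2t^2+\sum_i\{1-\cos(tu_i)\}\ge L^3\quad\text{for all }|t|\ge\sqrt n/L.\tag{3.2}$$
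Then
$$E\Big[\mathbf 1_{\mathcal E}\,d_{TV}\big(\mathrm{Law}(Z\mid\mathbf y,u),\ N(\mu,\Omega)\big)\Big]\le L^C\Big\{\eta+s_2+\sqrt p\,\Big(s_1+\frac1n\Big)\Big\}.$$

Condition (3.2) holds for all weights when $\delta=L^3n^{-1/2}$. Rank weights are exactly symmetric, so they remove the term $s_1$.

**Corollary 2.** Under Assumptions 1–3, take rank weights and $\delta=L^3n^{-1/2}$. Then
$$E\,d_{TV}\big(\mathrm{Law}(Z\mid\mathbf y),N(\mu,\Omega)\big)\to0,\qquad\|\mu-\sqrt n\,\Sigma\beta\|=O_P(L^C\sqrt n\,\eta).$$

Both thresholds on $p$ in Theorem 1 are sharp up to the factor $L^C$.

**Theorem 2.** Let the $g_j$ be independent Binomial$(2,1/3)$ variables and let $\beta=0$. For every deterministic unit vector $u$ and every $0\le\delta\le1$,
$$d_{TV}\big(\mathrm{Law}(Z),N(0,I_p)\big)\ge1-\frac{C}{p\{(\sum_iu_i^3)^2+n^{-2}\}}.$$

In this example the Gaussian model fails for every choice of weights once $p\gg n^2$. For a skewed trait or an unbalanced binary trait, $|\sum_iu_i^3|\asymp n^{-1/2}$, and it already fails once $p\gg n$.

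## 4 Local estimators

Thresholding, lassosum and Bayesian shrinkage are often run block by block. Once the panel, seed and tuning parameters are fixed, each $\hat\beta_j$ then depends only on nearby statistics. Since $\ell$ may be enlarged, the condition below allows any window of length $n^{o(1)}$.

Let $\Sigma^\circ$ be $\Sigma$ with the entries $|j-k|>L$ set to zero. A subscript $*$ denotes moments under $Z\sim N(\sqrt n\,\Sigma\beta,\Sigma^\circ)$. For a statistic $T$, define
$$\mathcal V(T)=\mathrm{Var}_*(T)-\tfrac12\mathrm{Cov}_*(T,\beta^\top Z)^2.$$

**Assumption 4.** Each $\hat\beta_j$ is a measurable function of $(Z_k)_{|k-j|\le L}$, and $\hat\beta$ is scaled so that $E_*\hat\beta^\top\Sigma^\circ\hat\beta=1$. For some $m\in[n^\nu,p]$,
$$\sum_j\big(|\beta_j|^q+E_*|\hat\beta_j|^q\big)\le n^{o(1)}m^{1-q/2},\qquad q=3,4,6.$$

Here $m$ is an effective number of contributing variants. No continuity or convexity is needed. For example, the moment bound holds with $m=p$ if $p\asymp n$, $\|\beta\|_\infty\le n^{-1/2+o(1)}$ and $|\hat\beta_j|\le n^{-1/2+o(1)}(1+\max_{|k-j|\le L}|Z_k|)$.

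### 4.1 Individual-level uncertainty

**Theorem 3.** Under the conditions of Corollary 1 and Assumption 4, let $x_0$ be a fixed standardized genotype with $\mathrm{Var}_*(x_0^\top\hat\beta)\ge n^{-o(1)}$. Then
$$\frac{x_0^\top\hat\beta-E_*x_0^\top\hat\beta}{\mathcal V(x_0^\top\hat\beta)^{1/2}}\xrightarrow{d}N(0,1).$$

### 4.2 Cohort-level uncertainty

**Theorem 4.** Under the conditions of Corollary 1 and Assumption 4, let
$$A_*=E_*\hat\beta^\top\Sigma\beta,\qquad T=\hat\beta^\top\Sigma\beta-\tfrac12A_*\hat\beta^\top\Sigma^\circ\hat\beta.$$
If $\mathrm{Var}_*(T)\ge n^{-o(1)}/m$, then
$$\frac{A(\hat\beta)-A_*}{\mathcal V(T)^{1/2}}\xrightarrow{d}N(0,1).$$

These two theorems cover the blockwise form of the $L_1$-regularized estimators raised in [13], as well as nonconvex Bayesian estimators. Their means and variances depend on the unknown $\beta$. We next give intervals that can be computed from the data.

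## 5 Arbitrary estimators

Divide the reference panel into three parts $W_1,W_2,W_3$, each with $n_w$ independent copies of $x$. Choose an integer $n_v$, which plays the role of a validation sample size, and put $\rho=(n_v/n)^{1/2}$.

1. Run a null GWAS in the first part: $Z_0=W_1^\top v/\|v\|+n_w^{-1}G_0$, where $v$ and $G_0$ are independent standard Gaussian vectors.
2. Form $Z_{\rm tr}=Z+\rho Z_0$ and $Z_{\rm val}=Z-Z_0/\rho$.
3. Apply **any** method to $(Z_{\rm tr},W_2)$ and call the result $\hat\beta$.
4. Let $\hat\Sigma$ be $W_3^\top W_3/n_w$ with the entries $|j-k|>n_w^{1/4}$ set to zero, and compute
$$\hat s^2=\frac{\|W_3\hat\beta\|^2}{n_w},\qquad\hat A=\frac{\hat\beta^\top Z_{\rm val}}{\sqrt n\,\hat s},\qquad\hat h^2=\frac{Z^\top\hat\Sigma^{-1}Z-Z_0^\top\hat\Sigma^{-1}Z_0}{n}.$$

Steps 1–3 are essentially the pseudo-validation scheme of [26, 27], a form of Gaussian data splitting [21]. Step 4 uses banding [4] and a moment estimator in the manner of [11]. Our contribution is the proof of validity.

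**Assumption 5.** The conditions of Corollary 1 or Corollary 2 hold. Moreover, $n^\nu\le n_w\le n$, $p\le n_w^{2-\nu}$, $n_v\to\infty$ and $n_v\le n_w^{1-\nu}$. For rank weights, also $n_v\eta^2\le n^{-\nu}$.

The panel may therefore be far smaller than $p$. Given $W_1$, the vector $Z_0$ lies close to a subspace of dimension $n_w$. To a method that does not see $W_1$, however, it is indistinguishable from a draw of $N(0,\Sigma)$.

### 5.1 Individual-level uncertainty

For a new individual with genotype $x_0$, define the standardized score and the interval
$$t(x_0)=x_0^\top\hat\beta/\hat s,\qquad \mathrm{CI}(x_0)=\hat A\,t(x_0)\pm q_\alpha(\hat h^2-\hat A^2)_+^{1/2}.$$

**Theorem 5.** Under Assumption 5, suppose that with probability tending to one, $\|\hat\beta\|_\infty\le n^{-\nu}\|\hat\beta\|$ and $h^2-A(\hat\beta)^2\ge\nu$. Let $x_0$ be an independent copy of $x$. For every fixed interval $\mathcal I$ with nonempty interior,
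$$P\big\{x_0^\top\beta\in\mathrm{CI}(x_0)\ \big|\ t(x_0)\in\mathcal I,\ \text{data}\big\}\xrightarrow{P}1-\alpha.$$

The interval covers the true genetic value, so it accounts for both the bias and the variance of the score. Coverage holds within every stratum of the score, such as the top decile. The condition on $\|\hat\beta\|_\infty$ can be checked from the output.

### 5.2 Cohort-level uncertainty

**Theorem 6.** Under Assumption 5, for every sequence of methods,
$$\sqrt{n_v}\,\{\hat A-A(\hat\beta)\}\xrightarrow{d}N(0,1).$$

Thus $\hat A\pm q_\alpha n_v^{-1/2}$ has asymptotic coverage $1-\alpha$, uniformly over all methods. Its target is the realized accuracy of the score fitted in step 3. The cost is that the noise variance of the training statistics grows by a factor of about $1+n_v/n$, as it would if $n_v$ individuals were held out. When $n_w\asymp n$ and the weights are linear, the length can be $n^{-1/2+\nu}$ for any small $\nu>0$.

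## 6 Discussion

The Gaussian model for summary statistics is valid for the whole genome at once, far beyond $p=n$, provided that the phenotype weights are nearly symmetric. This reduces the uncertainty of any PRS built from them to a Gaussian problem.

Several limits should be noted. We assume common variants, decaying LD, small individual effects and a Gaussian environmental term. These assumptions exclude population structure and major loci, and they are not nested with those of [13]. Genotypes are standardized in the population, and methods that use in-sample LD are not covered. The power of $L$ is not optimized, and we report no numerical experiments, so the bounds identify thresholds but do not certify a particular biobank analysis. Finding the correct replacement for the Gaussian model for unbalanced case-control studies with $p\gg n$ remains open.

# Appendix

We write $T\prec t$ if $|T|\le L^Ct$, and $O_q(t)$ for a random variable whose $L^q$ norm is $\prec t$. We may assume that $p\le n^2$ and that $L^C\eta\le1$ for any fixed $C$ we need. Otherwise Theorem 1 is trivial, and under Assumption 3 both conditions hold for large $n$. We take $C_0$ large enough that $Ke^{-L/(2\ell)}\le n^{-50}$ and that the similar requirements below are met.

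## S.1 Key lemmas

The first lemma is a classical type of inequality [15]. We include a short proof.

**Lemma S1.** Let $Y\in\mathbb R^p$ have a density, and let $\mathcal H=\sum_jE\,H^2\{\mathrm{Law}(Y_j\mid Y_{<j}),N(0,1)\}$. Then $d_{TV}\{\mathrm{Law}(Y),N(0,I)\}\le7\sqrt{\mathcal H}$.

*Proof.* Let $f_j$ be the conditional density of $Y_j$ and $\phi$ the standard normal density. Put $H_j=H(f_j,\phi)$ and $d_j=(\phi/f_j)^{1/2}(Y_j)-1$. Given $Y_{<j}$, the variable $d_j$ has mean $-H_j^2/2$ and second moment at most $H_j^2$. Hence $E|\sum d_j|\le\sqrt{\mathcal H}+\mathcal H/2$. Moreover,
$$\Big(1-\prod_j(1+d_j)^2\Big)_+\le2\Big|\sum_jd_j\Big|+4\sum_jd_j^2.$$
This is trivial if some $|d_j|>1/2$, and otherwise follows from $\log(1+d)\ge d-d^2$. The left side has expectation $d_{TV}$, so $d_{TV}\le\min(1,2\sqrt{\mathcal H}+5\mathcal H)$. ∎

**Lemma S2.** Let $S\in\mathbb R^d$ have all exponential moments, $E\|S\|^2=d$ and an integrable characteristic function $\chi$. Put $M(\zeta)=E\exp(\zeta^\top S-\zeta^\top\zeta/2)$ for $\zeta\in\mathbb C^d$. Suppose that $|M-1|\le\kappa\le1$ on $\|\zeta\|\le2\sqrt D$, for an integer $D\ge d$. Then for every $R>0$,
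$$H^2\{\mathrm{Law}(S),N(0,I)\}\le2\kappa^2+\frac{2d}{R^2}+2(2R)^d\Big\{(D+2)e^{-D/8}+\int_{\|t\|>\sqrt D}|\chi(t)|\,dt\Big\}.$$

*Proof.* Expand $M=1+\sum_{k\ge1}M_k$ in homogeneous polynomials. Cauchy's estimate gives $|M_k(\zeta)|\le\kappa\{\|\zeta\|/(2\sqrt D)\}^k$. Obtain $Q$ from $\sum_{k=1}^DM_k$ by replacing each monomial $\zeta^\alpha$ by the Hermite polynomial $\mathrm{He}_\alpha$.

Let $\phi$ be the density of $N(0,I_d)$. The Hermite polynomials under $\phi$, and the monomials under a standard complex Gaussian $\zeta$, are both orthogonal with squared norms $\alpha!$. This is Bargmann's isometry [1]. Since $E\|\zeta\|^{2k}=d(d+1)\cdots(d+k-1)\le(2D)^k$ for $k\le D$,
$$\int Q^2\phi=\sum_{k=1}^DE|M_k(\zeta)|^2\le\kappa^2.$$

The function $q=(1+Q)\phi$ has Fourier transform $\hat q(t)=e^{-\|t\|^2/2}\{1+\sum_{k=1}^DM_k(it)\}$, while $\chi(t)=e^{-\|t\|^2/2}M(it)$. For $\|t\|\le\sqrt D$ they differ by at most $2^{-D}e^{-\|t\|^2/2}$. For all $t$, the inequality $\max(1,s)\le e^{s^2}$ gives $|\hat q(t)|\le(D+1)e^{-\|t\|^2/4}$. By Fourier inversion, the density $f$ of $S$ differs from $q$ everywhere by at most the expression in braces in the lemma.

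On $[-R,R]^d$, pass through $\sqrt{q_+}$ to get $(\sqrt f-\sqrt\phi)^2\le2|f-q|+2Q^2\phi$. Outside this cube, $f+\phi$ has mass at most $2d/R^2$. ∎

**Lemma S3.**

(a) Let $|F|,|F'|\le1$, where $F$ depends on $x_J$ for an interval $J$, and $F'$ on the coordinates outside $J^k$. Then $|\mathrm{Cov}(F,F')|\le Ke^{-k/\ell}$. In particular, $|\Sigma_{jk}|\le Ce^{-|j-k|/\ell}$.

(b) The inverse of each leading principal submatrix of $\Sigma$ has $(j,k)$ entry at most $2Ke^{-c|j-k|/\ell^2}$ in absolute value.

(c) For every unit vector $w$, $x^\top w=O_8(1)$ and $P(|x^\top w|>C\sqrt{L\log n})\le n^{-5}$.

*Proof.* Part (a) is Assumption 1(c) with $S$ the complement of $J^k$.

For (b) we use the Combes–Thomas argument. Conjugate the submatrix by $\mathrm{diag}(e^{\lambda k})$, with $|\lambda|\le1/(2\ell)$. By (a) and the Schur test, this changes it by at most $C|\lambda|\ell^2$ in operator norm. For $\lambda=\pm c/\ell^2$, the conjugated inverse therefore has norm at most $2K$.

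For (c), split the indices into residue classes modulo $L+1$. Revealing one coordinate at a time, Assumption 1(c) shows that the law of each class is within $3pn^{-50}$ in total variation of a product law. Apply Hoeffding's inequality within each class, and use $|x^\top w|\le2K\sqrt p$ on the exceptional event. The norms of the restrictions of $w$ to the classes sum to at most $\sqrt{L+1}$. ∎

We next introduce some quantities for a single individual. Define
$$b_j=n^{-3}+\sum_{|k-j|\le5L}|\beta_k|.$$
Since $\|\beta\|^2\le K$, we have $b_j\prec\eta$ and $\sum_jb_j^2\prec1$. By Lemma S3(a), $\mathrm{Cov}(F,y)\prec b_j$ for any function $F\prec1$ of $x_{(j-4L,j]}$.

Let $\omega=Ux$ be the Gram–Schmidt orthonormalization of $x_1,\dots,x_p$. Row $j$ of $U$ is the last row of the inverse of the leading $j\times j$ submatrix of $\Sigma$, divided by a number that is at least one. By Lemma S3(b), $\omega_j\prec1$, and
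$$\tilde\omega_j=\sum_{j-L<k\le j}U_{jk}x_k\quad\text{satisfies}\quad\omega_j-\tilde\omega_j\prec n^{-50}.$$
Put
$$\theta_j=E\omega_jy\prec b_j,\qquad r_a=y-\sum_{k\le a}\theta_k\omega_k,\qquad v_a=Er_a^2\in[\sigma^2,1].$$
Thus $r_a$ is the residual from the linear regression of $y$ on $x_{\le a}$. The covariance of $x_{\le a}$ with $\sum_{k>a}\beta_kx_k$ is a vector of $\ell_1$ norm $\prec\eta$. Hence Lemma S3(b) gives
$$r_a-\sigma\varepsilon-\sum_{k>a}\beta_kx_k\prec\eta.\tag{S.1}$$

Let $E_a$ denote expectation given $(y,x_{\le a})$, and let $\psi_a=E_a\varepsilon/\sigma$.

**Lemma S4.** For $0\le a\le p$, we have $\psi_a=r_a/v_a+O_4(\eta)$, and so $r_a=O_4(1)$. Moreover, let $F\prec1$ be a function of $x_J$, for an interval $J\subset(j-4L,j]$.

(i) If $a=0$ or $\min J>a+L$, then $E_aF=EF+\mathrm{Cov}(F,y)\,r_a/v_a+O_4(b_j\eta)$.

(ii) If $J=(a,j]$, then $E_aF=E(F\mid x_{(a-L,a]})+O_4(b_j)$.

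*Proof.* Let $I\subset(a,p]$ lie within distance $5L$ of $j$, and put
$$D_I=\sigma^{-1}\sum_{k\in I}\beta_kx_k\prec b_j,\qquad\Lambda_I=\exp(-\varepsilon D_I-D_I^2/2).$$
Given $x$, reweighting by $\Lambda_I$ makes $\varepsilon+D_I$ standard normal. Also, $y=\sum_{k\notin I}\beta_kx_k+\sigma(\varepsilon+D_I)$. Let $f(t)$ be $1$ or $t$, let $F'\prec1$ be a function of $x$, and let $|\Phi(y,x_{\le a})|\le1$. Integrating out $\varepsilon$ gives
$$E\{F'f(\varepsilon+D_I)\Lambda_I\Phi\}=E\{F'\tilde\Phi(x_{I^c})\}\quad\text{for some }|\tilde\Phi|\le1.$$
Suppose that $E(F'\mid x_{I^c})=O_1(n^{-50})$. By duality, $E_a\{F'f(\varepsilon+D_I)\Lambda_I\}$ is then $O_1(n^{-50})$. It is also $O_8(1)$, so by interpolation it is $O_4(n^{-7})$. Since $b_j\ge n^{-3}$,
$$E_a\{F'f(\varepsilon+D_I)\Lambda_I\}=O_4(b_j^2).\tag{S.2}$$

For (ii), take $I=(a,j+L]$, $f=1$ and $F'=F-E(F\mid x_{(a-L,a]})$. Assumption 1(c) gives the hypothesis of (S.2), and $\Lambda_I=1+O_4(b_j)$.

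Under the conditions of (i), let $\bar F=F-EF$ and $I=J^{L/2}$. Since $\Lambda_I=1-\varepsilon D_I+O_4(b_j^2)$, (S.2) with $f=1$ gives
$$E_a\bar F=E_a(\bar FD_I\varepsilon)+O_4(b_j^2).$$
Apply (S.2) again, now with the set $J^L$, with $f(t)=t$, and with $F'=\bar FD_I-E(\bar FD_I)$. This $F'$ depends on $x_{J^{L/2}}$ and is $\prec b_j$, so $E_a(F'\varepsilon)=O_4(b_j^2)$. By Lemma S3(a), $\sigma E(\bar FD_I)-\mathrm{Cov}(F,y)\prec b_j^2$. Therefore
$$E_aF=EF+\mathrm{Cov}(F,y)\psi_a+O_4(b_j^2).\tag{S.3}$$

Now apply $E_a$ to (S.1), and use (S.3) with $F=x_k$ for each $k>a+L$. The terms with $a<k\le a+L$ total $\prec\eta$, and $\sum_k|\beta_k|b_k^2\prec\eta$. Hence $r_a=w\psi_a+O_4(\eta)$ for a constant $w$. Multiply by $r_a$ and take expectations. As $Er_a\psi_a=Er_a\varepsilon/\sigma=1$, we get $w-v_a\prec\eta$. This proves the first claim, and (i) follows from (S.3). ∎

## S.2 Proof for Section 3

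### S.2.1 Proof of Theorem 1

**Step 1: Whitening.** Gram–Schmidt applied to $(y,x_1,\dots,x_p)$ produces $y$ and
$$\xi_j=\frac{\omega_j-\theta_jr_{j-1}/v_{j-1}}{(1-\theta_j^2/v_{j-1})^{1/2}}.$$
Thus $\xi=B(x-\Sigma\beta y)$, where $B$ is lower triangular and $B\Omega B^\top=I$. Since $\Omega\succeq\sigma^2\Sigma$, we have $\|B\|\le C$. With a superscript $(i)$ for individual $i$, put
$$Y=B(Z-\mu)=\sum_iu_i(\xi-E_0\xi)^{(i)}+\delta BG.$$
We must compare the law of $Y$ given $(\mathbf y,u)$ with $N(0,I)$.

Fix $j$, and let $a=\max(j-3L,0)$ and $V=(a,j]$. For $a\le a'\le j$, both $r_{a'}-r_a$ and $v_{a'}-v_a$ are $\prec\eta$. Therefore
$$\xi_j=\tilde\omega_j-\theta_jr_a/v_a+O_4(b_j\eta).\tag{S.4}$$
Row $j$ of $B$ is a bounded multiple of $U_{j\cdot}+(\theta_j/v_{j-1})\sum_{k<j}\theta_kU_{k\cdot}$. As $\|U\|\le C$ and $\|\theta\|\le1$,
$$\sum_{k\le a}B_{jk}^2\prec b_j^2.\tag{S.5}$$

**Step 2: Conditional moments for one individual.** By (S.4) and Lemma S4(i),
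$$E_a\xi_j=O_4(b_j\eta).\tag{S.6}$$
We claim that there are constants $c_{jk}\prec b_j$ such that, for $a<k<j$,
$$\mathrm{Cov}_a(\xi_j,x_k)=c_{jk}r_a+O_2(b_j\eta),\qquad\mathrm{Var}_a(\xi_j)=1+c_{jj}r_a+O_2(b_j\eta).\tag{S.7}$$
Since $r_a$ is known given $(y,x_{\le a})$, (S.4) allows us to replace $\xi_j$ by $\tilde\omega_j$.

For the variance, and for $k>j-2L$, apply Lemma S4(i) to $\tilde\omega_j^2$ and $\tilde\omega_jx_k$. Their means are $1$ and $0$, up to errors $\prec n^{-50}$. The products of conditional means are $O_2(b_j^2)$ by the same lemma.

For $k\le a':=j-2L$, we have $\mathrm{Cov}_a(\tilde\omega_j,x_k)=\mathrm{Cov}_a(E_{a'}\tilde\omega_j,x_k)$. Lemma S4(i) gives $E_{a'}\tilde\omega_j=\theta_jr_a/v_a+O_4(b_j\eta)$. So (S.7) holds with $c_{jk}=0$.

Next, Lemma S4(i) gives $E_0\omega_k=\theta_ky+O_4(b_k\eta)$ for every $k$. Since $\sum_k|\theta_k|b_k\prec1$,
$$E_0r_a=v_ay+O_4(\eta).\tag{S.8}$$

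Finally, let $\gamma$ be a third cumulant of coordinates of $x_V$ under $E_a$. It is bounded. By Lemma S4(ii), it equals a bounded function of $x_{(a-L,a]}$ plus $O_4(b_j)$. Lemma S4(i), applied to $E_0$, then gives a bounded constant $\bar\gamma$ with
$$E_0\gamma=\bar\gamma+O_4(b_j).\tag{S.9}$$

**Step 3: Summing over individuals.** From here on, norms are taken on $\mathcal E$. The individuals are independent given $(\mathbf y,u)$. Hence, by (3.1), any function $T$ of $(x,y)$ satisfies, for $k=1,2,3$,
$$\sum_iu_i^k(T-E_0T)^{(i)}=O_2\big(n^{(1-k)/2}\|T\|_{L^2}\big),\qquad\sum_iu_i^kT^{(i)}=O_2\big(n^{1-k/2}\|T\|_{L^2}\big).\tag{S.10}$$
In particular, (S.8) gives $\sum_iu_i^2r_a^{(i)}=O_2(\eta+s_2)$.

Let $\mathcal G$ be generated by $\mathbf y$, $u$, $G_{\le a}$ and the first $a$ columns of $X$. The individuals remain independent given $\mathcal G$. Put
$$\epsilon_j=b_j(\eta+s_2)+s_1+n^{-1}.$$
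Using (S.10) and $\delta\prec n^{-1/2}$, each of the following is $O_2(\epsilon_j)$:

- $E(Y_j\mid\mathcal G)=\sum_iu_i(E_a\xi_j-E_0\xi_j)^{(i)}+\delta\sum_{k\le a}B_{jk}G_k$, by (S.5) and (S.6);
- $\mathrm{Var}(Y_j\mid\mathcal G)-1$ and $\mathrm{Cov}(Y_j,Z_k\mid\mathcal G)$ for $a<k<j$, by (S.7), since $\delta G$ contributes at most $C\delta^2$;
- each third cumulant $\sum_iu_i^3\gamma^{(i)}$ of $Z_V$ given $\mathcal G$, by (S.9).

**Step 4: Gaussian approximation on the window.** Let $k\in V$. Given $y$ and all other genotypes, the law of $g_k$ is the law in Assumption 1(a), reweighted by a normal likelihood. On the event $|y-\sum_{l\ne k}\beta_lx_l|\le2\log n$, these weights vary by a bounded factor, because $\eta\log n\le1$. The values $0$ and $1$ then each have conditional probability at least $c$.

That event contains $\{|\varepsilon|\le\log n\}$. By Markov's inequality, the latter has probability at least $1/2$ given $\mathcal G$ for every individual, except on a $\mathcal G$-event of probability at most $4ne^{-(\log n)^2/2}\le n^{-2}$. Outside this exceptional event, for every individual, every $w\in\mathbb R^V$ and every $k\in V$,
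$$\mathrm{Var}_a(w^\top x_V)\ge cw_k^2,\qquad|E_ae^{iw^\top x_V}|\le1-c\{1-\cos(\Delta_kw_k)\},\tag{S.11}$$
where $\Delta_k=\mathrm{Var}(g_k)^{-1/2}\in[1,K]$. It follows that $\Gamma=\mathrm{Cov}(Z_V\mid\mathcal G)$ has spectrum in $[c/L,CL]$.

We apply Lemma S2, conditionally on $\mathcal G$, to $S=\Gamma^{-1/2}\{Z_V-E(Z_V\mid\mathcal G)\}$. We take $D=L^6$ and $R=n$, and note that $d\le3L$.

The vector $S$ is a Gaussian vector plus independent centered summands of norm $\prec n^{-1/2}$. Let $\gamma_{\max}$ be the largest absolute third cumulant of $Z_V$ given $\mathcal G$. Expanding the logarithm of each moment generating function to third order gives
$$\log M(\zeta)\prec\gamma_{\max}+n^{-1}\qquad\text{for }\|\zeta\|\le2\sqrt D.$$

For $\|t\|>\sqrt D$, put $w=\Gamma^{-1/2}t$ and let $w_k$ be its largest coordinate in absolute value. Then $\tau=\Delta_kw_k$ satisfies $\tau^2\ge cL^4$. If $|\tau|\le\sqrt n/L$, then $\sum_i\{1-\cos(\tau u_i)\}\ge\tau^2/4$ by (3.1). Otherwise (3.2) applies. In both cases, (S.11) gives
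$$|\chi(t)|\le\exp\Big[-\tfrac12\delta^2\|w\|^2-c\sum_i\{1-\cos(\tau u_i)\}\Big]\le\exp\big(-cL^3-c\delta^2\|t\|^2/L\big).$$
As $\delta\ge n^{-K}$, the integral in Lemma S2 is at most $\exp(-cL^3+CL\log n)$. We conclude that
$$H^2\big\{\mathrm{Law}(Z_V\mid\mathcal G),\ N(E(Z_V\mid\mathcal G),\Gamma)\big\}\prec\gamma_{\max}^2+n^{-2}.\tag{S.12}$$
If the bound on $|\log M|$ exceeds $1/2$, the lemma may not apply, but then (S.12) is trivial because $H^2\le2$.

**Step 5: Conclusion.** Write $Z_-=Z_{V\setminus\{j\}}$, $\Gamma_-=\mathrm{Cov}(Z_-\mid\mathcal G)$ and $\mathbf c=\mathrm{Cov}(Z_-,Y_j\mid\mathcal G)$. Given $\mathcal G$, the variable $Y_j$ is an affine function of $Z_V$. We use the elementary bound $H^2\{N(m,v),N(0,1)\}\le C[m^2+\min\{1,(v-1)^2\}]$. Under the Gaussian law in (S.12), it shows that the squared Hellinger distance between the law of $(Z_-,Y_j)$ and $\mathrm{Law}(Z_-)\otimes N(0,1)$ is at most
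$$C\Big[E(Y_j\mid\mathcal G)^2+\{\mathrm{Var}(Y_j\mid\mathcal G)-1\}^2+\mathbf c^\top\Gamma_-^{-1}\mathbf c\Big].$$
Transfer this to the true conditional law by the triangle inequality, using (S.12) once for the joint law and once for the law of $Z_-$. Step 3 then gives
$$E\Big[\mathbf 1_{\mathcal E}H^2\big\{\mathrm{Law}(Y_j\mid\mathcal G,Z_-),N(0,1)\big\}\Big]\prec\epsilon_j^2.$$

Since $B$ is triangular, $(\mathbf y,u,Y_{<j})$ is determined by $\mathcal G$ and $Z_-$. By convexity of $H^2$, the same bound holds for $\mathrm{Law}(Y_j\mid\mathbf y,u,Y_{<j})$. Finally,
$$\sum_j\epsilon_j^2\prec(\eta+s_2)^2+p(s_1+n^{-1})^2.$$
Apply Lemma S1 given $(\mathbf y,u)$, followed by Jensen's inequality. ∎

### S.2.2 Proof of Corollary 1

Gaussian integration by parts gives $E\psi_0f(y)=Ef'(y)$, and Lemma S4 gives $\psi_0=y+O_4(\eta)$. Taking $f(y)=y^2$ and $y^3$ shows that $Ey^3\prec\eta$ and $Ey^4-3\prec\eta$. By Lemma S3(c), $\sum_iy_i^3=nEy^3+O_2(\sqrt n)$, and $\max_i|y_i|\le L/2$ with probability tending to one. Lyapunov's CLT gives
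$$\|\mathbf y\|-\sqrt n\xrightarrow{d}N(0,1/2).\tag{S.13}$$
Hence (3.1) holds with probability tending to one for $s_1=n^{\nu/4}(|Ey^3|n^{-1/2}+n^{-1})$ and $s_2=n^{\nu/4}\eta$.

Condition (3.2) is immediate for $|t|\ge n^{K+1}$. For $1/(2L)\le|s|\le n^{K+1}$, we have $E\cos(sy)\le e^{-\sigma^2s^2/2}\le1-c/L^2$. Hoeffding's inequality on a grid of mesh $n^{-2}$ gives $\sum_i\{1-\cos(sy_i)\}\ge cn/L^2$ for all such $s$, with probability tending to one. Setting $s=t/\|\mathbf y\|$ proves (3.2). Thus $P(\mathcal E)\to1$, and the bound in Theorem 1 tends to zero.

Let $R(y)=E_0x-\Sigma\beta y$. By Lemma S4(i), its $k$th coordinate is $O_4(b_k\eta)$, so $Ey^2\|R(y)\|^2\prec\eta^2$. Since $EyR(y)=0$,
$$\big\|\mu-\|\mathbf y\|\Sigma\beta\big\|=\Big\|\sum_iy_iR(y_i)\Big\|\Big/\|\mathbf y\|=O_P(L^C\eta).\tag{S.14}$$
As $\|\Omega^{-1}\|\le C$, we may replace $\mu$ by $\|\mathbf y\|\Sigma\beta$. The map $t\mapsto N(t\Sigma\beta,\Omega)$ is $C$-Lipschitz in total variation, because $\Omega\succeq\sigma^2\Sigma$. By (S.13) and a coupling, we may then replace $\|\mathbf y\|$ by an $N(\sqrt n,1/2)$ variable. The resulting mixture is the stated Gaussian law. ∎

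### S.2.3 Proof of Corollary 2

The Fisher information of $y$ relative to $N(0,1)$ is $E(\psi_0-y)^2\prec\eta^2$. By the Gaussian logarithmic Sobolev inequality and Talagrand's inequality [24], it bounds the squared quadratic Wasserstein distance:
$$W_2\{\mathrm{Law}(y),N(0,1)\}\prec\eta.\tag{S.15}$$
So we can couple $\mathbf y$ with a standard Gaussian vector $\mathbf y'$ such that $E\|\mathbf y-\mathbf y'\|^2\prec n\eta^2$.

The empirical law of $\mathbf y'$ has expected squared $W_2$ distance $O(\log\log n/n)$ from $N(0,1)$ [6]. Hence the variances of its order statistics sum to $O(\log\log n)$, and the vector of their means has squared norm $n-O(\log\log n)$. Sorting is a contraction, so $\|\mathbf y-\sqrt n\,u\|=O_2(\sqrt n\,\eta)$.

We have $\|u\|_\infty\le C\sqrt{\log n/n}$ and $\sum_iu_i^3=0$. Therefore
$$\Big|\sum_iu_i^2y_i\Big|\le\|u\|_\infty\|\mathbf y-\sqrt n\,u\|=O_2(\eta).$$
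Theorem 1 applies with $s_1=0$ and $s_2=n^{\nu/4}\eta$. Finally, $\mu=(u^\top\mathbf y)\Sigma\beta+\sum_iu_iR(y_i)$. By the Cauchy–Schwarz inequality, both $u^\top\mathbf y-\sqrt n$ and the norm of the last sum are $O_2(\sqrt n\,\eta)$. ∎

### S.2.4 Proof of Theorem 2

The $Z_j$ are independent and identically distributed, with bounded eighth moments. The third and fourth cumulants $\kappa_3,\kappa_4$ of $x_1$ are nonzero. The means of $\mathrm{He}_2(Z_j)$, $\mathrm{He}_3(Z_j)$ and $\mathrm{He}_4(Z_j)$ are
$$\delta^2,\qquad\kappa_3\sum_iu_i^3,\qquad\kappa_4\sum_iu_i^4+3\delta^4.$$
Since $\sum_iu_i^4\ge1/n$ and $\delta^4\le\delta^2$, one of these is at least $c(|\sum_iu_i^3|+n^{-1})$ in absolute value. All three vanish under $N(0,1)$. Threshold the corresponding average over $j$ at half its mean, and apply Chebyshev's inequality under both laws. ∎

## S.3 Proof for Section 4

By Lemma S3(a), $\Sigma-\Sigma^\circ$ has Frobenius norm $\prec n^{-40}$. Corollary 1 therefore lets us take
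$$Z\sim N\big(\sqrt n\,\Sigma\beta,\ \Sigma^\circ-\tfrac12\Sigma^\circ\beta\beta^\top\Sigma^\circ\big).$$
Put $\zeta=\beta^\top(Z-\sqrt n\,\Sigma\beta)$ and $h_\circ^2=\beta^\top\Sigma^\circ\beta=h^2+o(1)$. Relative to $P_*$, this law has the bounded density
$$(1-h_\circ^2/2)^{-1/2}\exp\{-\zeta^2/(4-2h_\circ^2)\}.\tag{S.16}$$

Let $T$ be $x_0^\top\hat\beta$ or the statistic in Theorem 4. Write $T=\sum_jT_j$, with $T_j=x_{0j}\hat\beta_j$ or $T_j=\hat\beta_j(\Sigma\beta-\tfrac12A_*\Sigma^\circ\hat\beta)_j$. Under $P_*$, the pairs $(T_j,\beta_jZ_j)$ are $5L$-dependent. The absolute row sums of $\Sigma$ are $\prec1$, so Assumption 4 bounds $\sum_jE_*|T_j|^3$ by $n^{o(1)}m^{-1/2}$ in the first case and $n^{o(1)}m^{-2}$ in the second. In both cases,
$$\mathrm{Var}_*(T)^{-3/2}\sum_jE_*|T_j|^3+\sum_j|\beta_j|^3\le n^{o(1)}m^{-1/2}.$$

By [9], a sum of centered $k$-dependent variables with total variance one is within $Ck^2$ times the sum of their third absolute moments of $N(0,1)$ in Kolmogorov distance. By the Cramér–Wold device, the standardized $T$ and $\zeta$ are asymptotically jointly normal under $P_*$, along any subsequence on which their covariance matrix converges.

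Reweighting by (S.16) preserves joint normality in the limit. It changes the variance of $\zeta$ from $h_\circ^2$ to $h_\circ^2-h_\circ^4/2$ and leaves the law of $T$ given $\zeta$ unchanged. The variance of $T$ thus becomes $\mathcal V(T)\ge\{1/2-o(1)\}\mathrm{Var}_*(T)$, and
$$(T-E_*T)/\mathcal V(T)^{1/2}\xrightarrow{d}N(0,1).$$
This proves Theorem 3.

For Theorem 4, $5L$-dependence and Assumption 4 with $q=4$ show that $\hat\beta^\top\Sigma\beta$ and $\hat\beta^\top\Sigma^\circ\hat\beta$ have variances at most $n^{o(1)}/m$ under $P_*$. A Taylor expansion about their means $(A_*,1)$ gives
$$A(\hat\beta)-A_*=T-E_*T+O_P(n^{o(1)}/m).$$
This remains true after the bounded reweighting, and the remainder is $o_P\{\mathcal V(T)^{1/2}\}$. ∎

## S.4 Proof for Section 5

Apply Corollary 1 to $W_1$, with $\beta=0$ and phenotype $v$. It gives $d_{TV}\{\mathrm{Law}(Z_0),N(0,\Sigma)\}\to0$. The training data, $Z_0$, $W_2$, $W_3$ and the seed are independent, and the procedure uses $W_1$ only through $Z_0$. By Sections S.2.2 and S.2.3, we may therefore assume that, given $(\mathbf y,u)$,
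$$Z\sim N(\mu,\Omega)\quad\text{and}\quad Z_0\sim N(0,\Sigma)\quad\text{independently}.$$
This changes every relevant probability by $o(1)$, uniformly over methods. Moreover, (S.13) and (S.14), or Corollary 2, give
$$\rho\,\|\mu-\sqrt n\,\Sigma\beta\|\xrightarrow{P}0.\tag{S.17}$$

### S.4.1 Proof of Theorem 6

Condition on $(\mathbf y,u)$. We have
$$\mathrm{Cov}(Z_{\rm val},Z_{\rm tr})=-\Sigma\beta\beta^\top\Sigma,\qquad\mathrm{Cov}(\beta^\top Z_{\rm tr},Z_{\rm tr})=(\sigma^2+\rho^2)\beta^\top\Sigma.$$
Put $\zeta=\beta^\top(Z_{\rm tr}-\mu)/(\sigma^2+\rho^2)$, which is $O_P(1)$. Then $Q=Z_{\rm val}-\mu+\zeta\Sigma\beta$ is a centered Gaussian vector independent of $Z_{\rm tr}$, with
$$\mathrm{Cov}(Q)=(1+\rho^{-2})\Sigma-\Big(1+\frac{h^2}{\sigma^2+\rho^2}\Big)\Sigma\beta\beta^\top\Sigma.$$

Let $s^2=\hat\beta^\top\Sigma\hat\beta$ and $A=A(\hat\beta)$. Since $Q$ is independent of $\hat\beta$ and $|A|\le1$, the variable $\rho\hat\beta^\top Q/s$ is conditionally $N(0,1+O(\rho^2))$. Also $\|\hat\beta\|/s\le\sqrt K$. By (S.17) and $\rho\to0$,
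$$\sqrt{n_v}\Big(\frac{\hat\beta^\top Z_{\rm val}}{\sqrt n\,s}-A\Big)=\frac{\rho\hat\beta^\top Q}{s}-\rho\zeta A+\frac{\rho\hat\beta^\top(\mu-\sqrt n\,\Sigma\beta)}{s}\xrightarrow{d}N(0,1).$$
Finally, $W_3$ is independent of $\hat\beta$. Lemma S3(c) gives $\hat s^2/s^2-1=O_2(n_w^{-1/2})=o_P(n_v^{-1/2})$, so $s$ may be replaced by $\hat s$. ∎

### S.4.2 Proof of Theorem 5

Hoeffding's inequality for each entry, Lemma S3(a) and the Schur test give $\|\hat\Sigma-\Sigma\|=O_P(n_w^{-1/5})$. So $\hat\Sigma$ is invertible with probability tending to one, and the same bound holds for the inverses. On the event $\|\hat\Sigma^{-1}\|\le2K$, and given $(\mathbf y,u,W_3)$, the variable $n\hat h^2$ has mean
$$\mu^\top\hat\Sigma^{-1}\mu-\beta^\top\Sigma\hat\Sigma^{-1}\Sigma\beta$$
and variance $\prec p+\|\mu\|^2$. For both kinds of weights, $\|\mu/\sqrt n-\Sigma\beta\|=O_P(L^C\eta)$. Since $p\le n^{2-\nu}$, it follows that $\hat h^2-h^2\to0$ in probability. Section S.4.1 gives $\hat A-A\to0$ and $\hat s/s\to1$ in probability.

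Let $w$ be any deterministic sequence of vectors with $w^\top\Sigma w$ convergent and $\|w\|_\infty=O(n^{-\nu})$. Apply (S.15), with $K$ enlarged if necessary, to the phenotype $(x_0^\top w+\varepsilon)/(1+w^\top\Sigma w)^{1/2}$. Dividing characteristic functions shows that $x_0^\top w$ is asymptotically $N(0,w^\top\Sigma w)$.

Given the data, use this for $w=\lambda_1\hat\beta/s+\lambda_2\beta$, along subsequences on which $A$ and $h^2$ converge. The two variables
$$x_0^\top\hat\beta/s\qquad\text{and}\qquad\frac{x_0^\top\beta-A\,x_0^\top\hat\beta/s}{(h^2-A^2)^{1/2}}$$
are uncorrelated and have unit variance. Their conditional law therefore converges to $N(0,I_2)$ in probability. Up to the estimation errors bounded above, the event $t(x_0)\in\mathcal I$ says that the first variable lies in $\mathcal I$. The event $x_0^\top\beta\in\mathrm{CI}(x_0)$ says that the second lies in $[-q_\alpha,q_\alpha]$. These events are independent in the limit, and the first has positive limiting probability, which proves the theorem. ∎
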